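\documentclass[a4paper,twocolumn,amsmath,amssymb,pra]{revtex4-1}
\def\ket#1{{|#1\rangle}}
\def\bra#1{{\langle#1|}}
\def\av#1{{\langle#1\rangle}}
\def\tint#1{{\langle\!\langle#1\rangle\!\rangle}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}
\title{Dissipative stabilization of exact W states of Rydberg ensembles in a size-independent time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that constant global fields and single-atom decay can make the $N$-atom W state the exact and unique steady state of a Rydberg ensemble. The scheme uses a blockade that acts on the spin triplets of two $j=1/2$ Rydberg atoms and leaves their singlet free. For perfect blockade of this kind and an engineered decay rate $\gamma$, we prove that the infidelity is below $e^{1-\gamma t/23}$ for all $N\ge2$ and all initial states allowed by the blockade. This rate is optimal up to a constant factor, whereas the rate of the usual dark-state scheme vanishes in proportion to its infidelity. Size-independent bounds also hold with inhomogeneous illumination, disordered singlet shifts, noise and finite interactions.
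\end{abstract}
\maketitle

Rydberg blockade lets a mesoscopic ensemble share a single excitation, and is a basic tool of quantum information processing with neutral atoms \cite{jaksch,lukin,rmp}. The shared excitation is a W state \cite{dur}. A timed laser pulse can create it, but does not restore it after a decay or dephasing event.

Engineered dissipation does restore its target, by making it an attractor of the dynamics \cite{kraus,verstraete}. W states have been proposed as approximate steady states of atoms in cavities \cite{sweke}, of trapped ions \cite{cole} and, most recently, of emitters in a waveguide, with results for up to five emitters and an error that grows with their number \cite{alba}. The preparation time of a scalable scheme for Greenberger-Horne-Zeilinger states has a bound that grows polynomially with $N$ \cite{reiter}. For a broad class of schemes, relaxation also slows down as the entanglement of the target increases \cite{tradeoff}, which has motivated adaptive and steered protocols \cite{adaptive}.

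With Rydberg interactions, dissipative schemes exist for two atoms \cite{rm13,carr}, for three atoms \cite{li} and for lattices \cite{lee}. The closest precedent for our work is the proposal of Rao and M{\o}lmer \cite{rm14}, which applies to any $N$. A laser with collective coupling $\Omega$ and a microwave field with coupling $\Omega_M$ drive a blockaded ensemble into the dark state $\propto\Omega_M\ket{G}-\Omega\ket{W}$, where $\ket{G}$ has no excitations. Its infidelity with $\ket{W}$ is $\epsilon_0=\Omega_M^2/(\Omega^2+\Omega_M^2)$. Quantum jumps occur only from outside the dark state, at a rate of at most $\gamma$, and they all end in $\ket{G}$. The dark-state population therefore obeys $\dot P_D\le\gamma\epsilon_0(1-P_D)$. Relaxation takes a time of at least $1/(\gamma\epsilon_0)$, and the W state itself cannot be stabilized.

In this Letter we remove this conflict between fidelity and speed. With the same two driving fields we obtain a W-state fidelity
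\begin{equation}
F(t)\ge1-e^{1-t/T},
\label{main}
\end{equation}
where $T$ is bounded independently of $N$. For uniform illumination, unshifted singlets and $\Omega=\Omega_M=2\gamma$, we prove $T<23/\gamma$. To our knowledge, no earlier scheme with constant global fields and single-atom decay has been shown to combine an exact W steady state with such a bound. The added requirement is a spin-selective blockade.

The selection rule behind this blockade is a F\"orster zero, identified by Walker and Saffman as a source of blockade errors \cite{walker}. Pumping that distinguishes symmetric from antisymmetric pairs appears in Refs.~\cite{kraus,carr}, and routes to a W state through double excitations appear in Refs.~\cite{lee,garttner}. Here the F\"orster zero does two jobs. It feeds a level to which no field couples, and it symmetrizes the excitation stored in that level.

Each atom has a ground state $\ket{g}$ and two Rydberg doublets $a$ and $b$ with $j=1/2$, such as $nP_{1/2}$ and $nS_{1/2}$. We write
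\begin{equation*}
\ket{r}=\ket{a{\uparrow}},\quad\ket{s}=\ket{a{\downarrow}},\quad
\ket{q}=\ket{b{\uparrow}},\quad\ket{p}=\ket{b{\downarrow}}.
\end{equation*}
The laser drives $g\leftrightarrow r$. A circularly polarized microwave field drives $r\leftrightarrow p$, and the selection rules leave $s$ and $q$ uncoupled. The two spin-up levels decay to $g$ at an engineered rate $\gamma$. As in Ref.~\cite{rm14}, this models a resonant coupling to a short-lived level, followed where necessary by fast repumping. A circularly polarized coupling to a $j=1/2$ level does not affect the spin-down states.

Consider first two atoms, $j$ and $k$, separated along the unit vector $\mathbf n$. Between two $j=1/2$ doublets the dipole operator is proportional to the Pauli vector, so the dipole-dipole coupling has the spin dependence
\begin{equation}
\boldsymbol\sigma_j\cdot\boldsymbol\sigma_k
-3(\boldsymbol\sigma_j\cdot\mathbf n)(\boldsymbol\sigma_k\cdot\mathbf n).
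\label{tensor}
\end{equation}
Its eigenvalues are $-2,-2,4$ on the triplet and $0$ on the singlet, for every $\mathbf n$ \cite{walker}. This applies to the resonant exchange $ab\leftrightarrow ba$. It also applies to $aa$ and $bb$ pairs near a F\"orster resonance with $j=1/2$ partner levels. When these couplings dominate, the only unblocked pair states are
\begin{align}
\ket{jk}_{aa}&=(\ket{r_js_k}-\ket{s_jr_k})/\sqrt2,\nonumber\\
\ket{jk}_{ab}&=(\ket{r_jp_k}-\ket{s_jq_k})/\sqrt2,\label{singlets}\\
\ket{jk}_{bb}&=(\ket{q_jp_k}-\ket{p_jq_k})/\sqrt2.\nonumber
\end{align}
The remaining channels give these states residual shifts $U^{aa}_{jk}$, $U^{ab}_{jk}$ and $U^{bb}_{jk}$.

If atom $k$ is in $p$, the laser can excite atom $j$ only into $\ket{jk}_{ab}$. Half of the decays of that state leave an atom in $s$. The laser next couples $\ket{g_js_k}-\ket{s_jg_k}$ to the decaying state $\ket{jk}_{aa}$, while it couples $\ket{g_js_k}+\ket{s_jg_k}$ only to a blocked triplet. The symmetric state is therefore dark.

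For $N$ atoms the fields give, in the rotating frame,
\begin{equation}
H_1=\sum_k\left(\Omega u_k\ket{r_k}\bra{g_k}+\Omega_M\ket{p_k}\bra{r_k}+\mathrm{h.c.}\right),
\end{equation}
where $\Omega,\Omega_M>0$ and the unit vector $u\in\mathbb C^N$ is the laser profile. At fixed $\Omega$, the single-atom coupling decreases with $N$.

Let $P$ project on the span of $\ket{G}$, the singlets (\ref{singlets}) and the single excitations $\ket{v,x}=\sum_kx_k\ket{g\cdots v_k\cdots g}$ with $v=r,s,p,q$. Three spins cannot form singlets pairwise, and we take triple excitations to be blocked; we return to this assumption below. In the blockade limit the dynamics is confined to the range of $P$, with Hamiltonian $H=PH_1P+U$. The diagonal operator $U$ contains the singlet shifts. These are arbitrary, and an infinite shift means that the singlet is omitted from $P$.

The microwave field changes the total spin projection, so it has no matrix elements between singlets. Up to Hermitian conjugation, the complete list of couplings in $H$ is
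\begin{align}
\ket{G}&\to\Omega\ket{r,u},\qquad\ket{r,x}\to\Omega_M\ket{p,x},\nonumber\\
\ket{p,x}&\to\frac{\Omega}{\sqrt2}\sum_{j\ne k}u_jx_k\ket{jk}_{ab},\label{links}\\
\ket{s,x}&\to\frac{\Omega}{\sqrt2}\sum_{j<k}(u_jx_k-u_kx_j)\ket{jk}_{aa}.\nonumber
\end{align}
There are thus two ladders of subspaces, $G$--$r$--$p$--$ab$ and $s$--$aa$, and two uncoupled subspaces, $q$ and $bb$. We denote their projectors by $\Pi_G,\Pi_r,\dots$. The last line of Eq.~(\ref{links}) vanishes for $x=u$. Hence $H$ annihilates
\begin{equation}
\ket{W}=\sum_ku_k\ket{g\cdots s_k\cdots g}
\end{equation}
for all values of $\Omega$, $\Omega_M$ and $U$. For $|u_k|=N^{-1/2}$ this is the W state, up to the local phases of the laser.

The master equation is
\begin{equation}
\dot\rho=\mathcal L\rho=-i(K\rho-\rho K^\dagger)+\sum_L L\rho L^\dagger,
\label{master}
\end{equation}
where $L$ runs over $L^r_k=\sqrt\gamma\ket{g_k}\bra{r_k}$ and $L^q_k=\sqrt\gamma\ket{g_k}\bra{q_k}$. Here $K=H-i\gamma n_\uparrow/2$, and the number $n_\uparrow$ of spin-up excitations is $0$ or $1$. Every jump ends in a state with $n_\uparrow=0$. Since $L\ket{W}=0$, the fidelity $F=\bra{W}\rho\ket{W}$ never decreases.

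To quantify the convergence, let $Q=P-\ket{W}\bra{W}$ and define
\begin{equation}
X=\int_0^\infty e^{\mathcal L^\dagger t}(Q)\,dt,\qquad T=\|X\|.
\label{X}
\end{equation}
Thus $T$ is the largest value of $\int_0^\infty(1-F)\,dt$ over initial states. Suppose that it is finite. Then $\mathcal L^\dagger X=-Q$. Also $0\le X\le TQ$, because $X$ is positive and $\bra{W}X\ket{W}=0$. It follows that $\av{X}_t\le Te^{-t/T}$. As $F$ is monotonic, for $t\ge T$ we have
\begin{equation*}
T[1-F(t)]\le\int_{t-T}^\infty(1-F)\,dt'=\av{X}_{t-T}\le Te^{1-t/T}.
\end{equation*}
This is Eq.~(\ref{main}), which is trivial for $t<T$. It implies that $\ket{W}$ is the unique steady state.

We now bound $T$ for general $u$ and $U$. Introduce the weights $w=(1+4U^2/\gamma^2)^{-1}$, and suppose that for some $\lambda>0$
\begin{equation}
\begin{split}
\sum_{j\ne k}w^{ab}_{jk}|u_j|^2&\ge\lambda\quad\text{for each }k,\\
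\sum_{j<k}w^{aa}_{jk}|u_jx_k-u_kx_j|^2&\ge\lambda\|x\|^2\quad\text{for }x\perp u.
\end{split}
\label{lambda}
\end{equation}
We claim that $\gamma T\le C$. Here and below, $C$ stands for constants that depend only on $\Omega/\gamma$, $\Omega_M/\gamma$ and $\lambda$. For $U=0$, Lagrange's identity gives $\lambda=1-\max_k|u_k|^2$. Every entangled single-excitation state can then be stabilized by a suitable laser profile.

For the proof set $\gamma=1$. Write $\tint{A}=\int_0^t\av{A}\,dt'$ and $\tau=\tint{Q}$. We use the bound $|\tint{\mathcal L^\dagger A}|\le2\|A\|$ and the Cauchy-Schwarz inequality $|\tint{A^\dagger B}|^2\le\tint{A^\dagger A}\tint{B^\dagger B}$. With $h_s=\Pi_{aa}H\Pi_s$, Eqs.~(\ref{singlets}) and (\ref{links}) give
\begin{align}
\partial_t\av{\Pi_q+\Pi_{bb}}&=-\av{\Pi_q+\Pi_{bb}},\nonumber\\
\partial_t\av{\Pi_s+\Pi_{aa}}&=\av{\Pi_{ab}}/2,\label{flux}\\
\dot F&\ge\av{h_sh_s^\dagger}/\Omega^2.\nonumber
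\end{align}
The last right-hand side is the exact contribution of the $r$ jumps, since $PL_k^{r\dagger}\ket{W}=-h_s\ket{s,e_k}/\Omega$, where $e_k$ is the $k$th unit vector. Integration yields
\begin{equation}
\tint{\Pi_q+\Pi_{bb}}\le1,\quad\tint{\Pi_{ab}}\le2,\quad\tint{h_sh_s^\dagger}\le\Omega^2.
\label{top}
\end{equation}

These bounds control the top of each ladder. We pass them down one rung at a time, in the spirit of hypocoercivity estimates \cite{villani}. For any link $A\to B$ in Eq.~(\ref{links}), put $h=\Pi_BH\Pi_A$ and $Z=h^\dagger\mathcal R$, where $\mathcal R=(1+2iU)^{-1}$ has Hermitian part $w$. One of the two subspaces has $n_\uparrow=1$, so $L^\dagger ZL=0$ for all jumps. Therefore
\begin{equation}
\begin{split}
\mathcal L^\dagger Z&=-ih^\dagger\mathcal Rh+E,\\
E&=iK^\dagger h^\dagger\mathcal R-ih^\dagger\mathcal RK(\Pi_B+\Pi_{B'}),
\end{split}
\end{equation}
where $B'$ is the rung above $B$, if there is one. The shifts enter $E$ only through $\mathcal R$ and $\mathcal R(U-i/2)=-i/2$. Hence $\|E\|\le C$, however large they are. Integrating and taking imaginary parts gives
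\begin{equation}
\tint{h^\dagger wh}\le2\|h\|+|\tint{E}|.
\label{step}
\end{equation}

On the first ladder, $h^\dagger wh\ge\Pi_A/C$ by Eqs.~(\ref{links}) and (\ref{lambda}), and $E=QE(\Pi_B+\Pi_{B'})$. Thus
\begin{equation*}
\tint{\Pi_A}\le C+C\sqrt{\tau\,\tint{\Pi_B+\Pi_{B'}}}.
\end{equation*}
Starting from Eq.~(\ref{top}), we bound $\tint{\Pi_p}$, $\tint{\Pi_r}$ and $\tint{\Pi_G}$ in turn by $C(1+\tau^{\beta})$, with $\beta=1/2$, $3/4$ and $7/8$.

On the second ladder, $E=ih_sh_s^\dagger\mathcal R-h_s^\dagger/2$ and $h_s=Qh_sQ$, so Eq.~(\ref{top}) gives $|\tint{E}|\le C\sqrt\tau$. Equations (\ref{lambda}) and (\ref{step}) then give $\tint{\Pi_sQ}\le C(1+\sqrt\tau)$. The same bound holds for $\tint{\Pi_{aa}}$, because $\partial_t\av{\Pi_{aa}}=-\av{\Pi_{aa}}+2\,\im\av{h_s}$. Adding all subspaces, we find $\tau\le C(1+\tau^{7/8})$. Hence $\tau\le C$ for every $t$ and every initial state, which proves the claim.

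An explicit constant follows for $|u_k|=N^{-1/2}$ and $U=0$ if we count the emitted photons and bound the time between them. We restore $\gamma$ and define
\begin{equation*}
\xi=\Omega/\Omega_M,\quad\nu=1-1/N,\quad\Omega'=\Omega\sqrt{\nu/2}\ge\Omega/2.
\end{equation*}
The Hamiltonian now only connects states with $n_\uparrow=0$ to states with $n_\uparrow=1$. A singular value decomposition splits the evolution between jumps, on the range of $Q$, into damped two-level systems with couplings $\mu$ and into freely decaying states. For $x\perp u$, the states $\ket{s,x}$ have $\mu^2=\Omega^2/2$, and the states $\ket{p,x}$ have $\mu^2=\Omega_M^2+\Omega'^2$. On the span of $\ket{G}$ and $\ket{p,u}$, the two values of $\mu^2$ have sum $\Omega^2+\Omega_M^2+\Omega'^2$ and product $\Omega^2\Omega'^2$. In all cases $\mu^{-2}\le(5+4\xi^{-2})/\Omega^2$.

For each two-level system, with the stable state listed first, the mean waiting time for a jump is the expectation value of
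\begin{equation*}
\int_0^\infty e^{iK^\dagger t}e^{-iKt}dt=
\begin{pmatrix}\frac2\gamma+\frac{\gamma}{4\mu^2}&-\frac{i}{2\mu}\\[2pt]\frac{i}{2\mu}&\frac2\gamma\end{pmatrix}.
\end{equation*}
After a jump we have $n_\uparrow=0$, so the mean wait outside $\ket{W}$ is at most
\begin{equation}
t_w=\frac2\gamma+\frac{\gamma(5+4\xi^{-2})}{4\Omega^2}.
\end{equation}
For an arbitrary state it is at most $t_w+1/\gamma$. Every interval spent outside $\ket{W}$ ends with a jump. Consequently $T\le1/\gamma+\bar n\,t_w$, where $\bar n$ is the largest mean number of jumps over initial states.

After the first jump the state lies in the subspaces $G$, $p$ and $s$. Coherences between the two ladders never affect the populations, so the ladders can be treated separately. On the second ladder the $aa$ component stays in the range of $h_s$, where $h_sh_s^\dagger=\Omega^2/2$. By Eq.~(\ref{flux}), each jump then reaches $\ket{W}$ with probability exactly $1/2$. An $s$ excitation with weight $\epsilon$ outside $\ket{W}$ thus emits $2\epsilon$ photons on average.

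On the first ladder the state keeps the form
\begin{equation*}
\alpha\ket{G}-i\ket{r,x}-\ket{p,y}+\frac{i}{\sqrt\nu}\sum_{j\ne k}u_jz_k\ket{jk}_{ab},
\end{equation*}
and between jumps
\begin{align*}
\dot\alpha&=-\Omega u^\dagger x,&\dot x&=\Omega\alpha u-\Omega_My-\gamma x/2,\\
\dot y&=\Omega_Mx-\Omega'z,&\dot z&=\Omega'y-\gamma z/2.
\end{align*}
The jump $L^q_k$ leaves the ladder and produces the state $\sum_{j\ne k}u_j\ket{s,e_j}$. After normalization, its weight outside $\ket{W}$ is $1/N$. This large overlap with the target is the origin of the speed-up. The jump $L^r_k$ acts, up to a common phase, as
\begin{equation*}
\alpha\to\sqrt\gamma\,x_k,\quad y\to\sqrt{\gamma/2\nu}\;u_k(z-z_ke_k),\quad x,z\to0.
\end{equation*}

We restart the clock at the first jump and let the integrals $\tint{\cdot}$ run to infinity. They converge because $T$ is finite. Singlet decays number $\gamma\tint{z^\dagger z}\le2$ by Eq.~(\ref{top}), and it remains to count the decays $\gamma\tint{x^\dagger x}$ back to $\ket{G}$. For this purpose let $M_\pm=uu^\dagger\pm1/N$ and consider the observable
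\begin{equation*}
O=\re\left(\alpha^*u^\dagger y+x^\dagger M_-z/\sqrt{2\nu}\right).
\end{equation*}
The jumps feed its first term at exactly the rate at which damping removes the second. The equations of motion then give, on average,
\begin{equation}
2\xi\dot O=\re\Big(2\Omega\alpha^*u^\dagger x-\frac{2\Omega'}{\nu}y^\dagger M_-z-\xi^2\Omega_Mx^\dagger M_+y\Big).
\label{O}
\end{equation}
For any matrix $M\ge0$, the balance equations for $|\alpha|^2$, $z^\dagger Mz$ and $y^\dagger My$ give
\begin{align*}
2\Omega\,\re\tint{\alpha^*u^\dagger x}&\ge\gamma\tint{x^\dagger x},\\
2\Omega'\,\re\tint{y^\dagger Mz}&=\gamma\tint{z^\dagger Mz},\\
2\Omega_M\,\re\tint{x^\dagger My}&\le\gamma\tint{z^\dagger Mz}.
\end{align*}
The inequalities drop only nonnegative initial values and, in the last line, the nonnegative gain from jumps. By linearity the equality holds for every Hermitian $M$. We integrate Eq.~(\ref{O}) and use $|O(0)|\le1/2$, $M_-\le\nu$ and $0\le M_+\le3/2$. The result is $\gamma\tint{x^\dagger x}\le2+\xi+3\xi^2/2$.

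To this we add the first jump, the two singlet decays and the $2/N\le1$ photons emitted on the second ladder. If the first jump leads directly to the second ladder, the mean total is at most three. Hence $\bar n\le6+\xi+3\xi^2/2$ and
\begin{equation}
\gamma T\le1+\Big(6+\xi+\frac{3\xi^2}2\Big)\Big[2+\frac{\gamma^2(5+4\xi^{-2})}{4\Omega^2}\Big]
\label{explicit}
\end{equation}
for all $N\ge2$. For $\Omega=\Omega_M=2\gamma$, at most $8.5$ photons are emitted on average, and $\gamma T<23$.

Only the numerical factor can be improved. Any master equation with dark state $\ket{W}$ and total jump rate $\sum L^\dagger L\le\gamma$ obeys $\dot F\le\gamma(1-F)$, so that $X\ge Q/\gamma$ and $T\ge1/\gamma$. With the value $\gamma/2\pi=2$~MHz used in Ref.~\cite{rm14}, Eq.~(\ref{explicit}) gives $T<1.9~\mu$s with no residual error. The earlier scheme, also at perfect blockade, has a relaxation time of at least $79~\mu$s for $\epsilon_0=10^{-3}$.

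The operator $X$ also controls the effect of noise. Add a dissipator $\mathcal L'$ whose jump operators $J$ act within the range of $P$. In any steady state, $1-F=\av{\mathcal L'^\dagger X}$. Since $\mathcal L'^\dagger$ annihilates the identity and $\|X-T/2\|\le T/2$,
\begin{equation}
1-F\le T\,\Big\|\sum_JJ^\dagger J\Big\|.
\end{equation}
At most two atoms are excited. Rydberg decay at a rate $\gamma_s$ and dephasing at a rate $\gamma_d$ therefore cost at most $2(\gamma_s+\gamma_d)T$, for every $N$. A static perturbation $H'$, such as a field gradient, gives $1-F=\av{i[H',X]}\le2T\|H'\|\sqrt{1-F}$, so that $1-F\le4T^2\|H'\|^2$.

For comparison, let the storage level of Ref.~\cite{rm14} decay at the rate $\gamma_s$. The steady state is that of a three-level ladder with populations $P_G$, $P_R$ and $F$. Eliminating the coherences from its Bloch equations gives, with $\theta=\gamma_s/(\gamma+\gamma_s)$,
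\begin{align*}
P_R&=\theta F\left[\xi^2+\gamma_s(\gamma+\gamma_s)/4\Omega_M^2\right],\\
P_G-P_R&=\frac{F-P_R}{\xi^2}+\frac{\gamma_s(2\gamma+\gamma_s)F+\gamma^2P_R}{4\Omega^2}.
\end{align*}
For $F\ge1/2$ it follows that
\begin{equation*}
1-F\ge(2F-1)\xi^{-2}+2\theta F\xi^2\ge\sqrt{8\theta F(2F-1)},
\end{equation*}
whatever the field strengths. The singlet channel thus lowers the steady-state error from order $\sqrt{\gamma_s/\gamma}$ to order $\gamma_s/\gamma$.

We next allow finite interactions in the full space of $N$ five-level atoms. Let $P_\perp=1-P$. The Hamiltonian is $H_1+U+H_V$, where $\|U\|\le\gamma$ and $H_V=P_\perp H_VP_\perp$ preserves the set of excited atoms. Assume $|H_V|\ge V$ on the blocked states with two or three excitations. Accidental three-body resonances \cite{pohl} can be admitted: for uniform illumination, each pair may belong to up to $N(\gamma/V)^2$ triples on which this assumption fails. Nothing is assumed about the energies of higher excitations. We show that, for any initial state in the range of $P$,
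\begin{equation}
1-F(t)\le\gamma Te^{-t/2T}+C\frac{\gamma^2}{V^2}(1+\gamma t)^2.
\label{finiteV}
\end{equation}

Set $\gamma=1$ and $\delta=\av{P_\perp}$. Split the leakage coupling as $\Lambda=P_\perp H_1P=H_VY+\Lambda'$, where $\Lambda'$ leads to the exceptional triples and $Y=P_\perp YP$ leads to the other blocked states. Then $\|Y\|\le C/V$. Each triple is reached from three pairs with amplitude $\Omega/\sqrt N$, so $\|\Lambda'\|\le\sqrt3\,\Omega/V$. Decay cannot increase $\delta$, because $P_\perp LP=0$ and $[n_\uparrow,P]=0$. Thus $\dot\delta\le2\,\im\av{\Lambda}$. With $\mathcal L_1$ the full generator without $H_V$, we obtain
\begin{equation*}
\partial_t(\delta+2\,\re\av{Y})\le2\,\im\av{\Lambda'}+2\,\re\av{\mathcal L_1^\dagger Y}.
\end{equation*}
The operator $\mathcal L_1^\dagger Y$ involves at most four excitations, so its norm is at most $C/V$. Its block $P(\mathcal L_1^\dagger Y)P=iY^\dagger H_VY$ is anti-Hermitian and does not contribute. All other terms, and $Y$ itself, carry a factor $P_\perp$ on one side, so their expectation values are at most $C\sqrt\delta/V$ in modulus. The maximum $\delta_*$ of $\delta$ on $[0,t]$ therefore obeys $\delta_*\le C(1+t)\sqrt{\delta_*}/V$, that is, $\delta_*\le C(1+t)^2/V^2$.

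Now extend $X$ by zero outside the range of $P$. The full adjoint generator maps $X$ to $-Q+D$, where $D$ is Hermitian, $\|D\|\le C$, $PDP=0$ and $D\ket{W}=0$. Hence
\begin{equation*}
\av{D}\le C\big(\sqrt{\av{Q}\delta}+\delta\big)\le\av{Q}/2+C\delta,
\end{equation*}
and $\partial_t\av{X}\le-\av{X}/2T+C\delta$. Integrating, and using $Q\le X$ and $1-F=\av{Q}+\delta$, proves Eq.~(\ref{finiteV}). With $\gamma\propto V\sqrt\epsilon/\ln(1/\epsilon)$, an error $\epsilon$ is reached in a time of order $\ln^2(1/\epsilon)/(V\sqrt\epsilon)$, independently of $N$. The relaxation time of the earlier scheme is at least $1/(V\epsilon_0)$ in the blockade regime $\gamma\le V$.

Two distant ensembles, a geometry also considered in Ref.~\cite{rm14}, offer a natural setting for the scheme. Let each be compact enough that ordinary blockade forbids all double excitations within it. Triple excitations are then excluded automatically, and Eq.~(\ref{tensor}) needs to dominate only at the distance $R$ between the ensembles. For equal sizes, uniform illumination and $|U_{jk}|\le\gamma/2$ between the ensembles, Eq.~(\ref{lambda}) holds with $\lambda=1/4$. Indeed, each atom has $N/2$ partners with $w\ge1/2$, and the Laplacian of the complete bipartite graph has a gap of at least $N/2$. A W state shared by both ensembles is thus stabilized in a size-independent time.

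In this geometry the blockade-limit result does not need the $bb$ blockade, provided that $p$ is also made to decay at the rate $\gamma$. Let the subspace $bb$ then contain all four spin states, with any interaction. The last two lines of Eq.~(\ref{flux}) are unchanged. The subspace $bb$ is coupled only to $ab$, and $q$ is fed only by decay from $bb$, so $\tint{\Pi_{bb}+\Pi_q}\le C(1+\sqrt\tau)$. The new terms in $E$ are bounded, and each carries $\Pi_B$ or $\Pi_{ab}+\Pi_{bb}$ on its right. The same steps give $\tau\le C(1+\tau^{15/16})$, and again $\gamma T\le C$.

This variant requires only the native $ab$ exchange and one F\"orster resonance for $aa$. Such resonances can be tuned with ac fields \cite{tuning}. The triplet shifts then scale as $R^{-3}$ and the singlet shifts as $R^{-6}$, so the window $|U|\lesssim\gamma\ll V$ opens at large $R$. As a rough indication, the $n=70$ couplings quoted in Ref.~\cite{rm14}, scaled from $3~\mu$m to $10~\mu$m, give a resonant coupling of about $4$~MHz against van der Waals shifts of at most $0.3$~MHz. The fidelity attainable with a particular atom requires a full calculation of the pair potentials, which we have not attempted.

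In conclusion, a blockade that spares the spin singlet makes the W state the exact and unique steady state of a globally driven Rydberg ensemble. The state is reached after a bounded mean number of photon emissions, at a rate that is optimal up to a constant, and the error due to Rydberg decay is quadratically smaller than in the earlier dark-state scheme. The laser profile alone selects the amplitudes and phases of the target. Our steady-state results hold in the blockade limit, while at finite interaction strength we have proved the finite-time bound (\ref{finiteV}). Once the fields are switched off, the stored excitation can be transferred to a hyperfine level or released as a single photon.

\end{document}
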